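# Infinite Cascade of Triangular and Rectangular Vortex Lattices in Spin-orbit Coupled Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Rashba condensate in a spin-dependent optical lattice is known numerically to form a triangular vortex lattice at intermediate spin-orbit coupling $\kappa$ and a rectangular one at larger $\kappa$. We prove that, for weak repulsion, the two structures alternate infinitely often as $\kappa$ grows, at every lattice depth $V_0$. The phase boundaries are the zeros of an explicit tunneling amplitude, up to an error that vanishes relative to their spacing. At fixed depth they obey $\kappa_nV_0\sim(n\varpi)^4/32$ in lattice units, where $\varpi$ is the lemniscate constant. The proof uses an exact criterion for the position of the band minimum. It assumes no ansatz, and the result for the Gross-Pitaevskii ground state is uniform in the size of the system.

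***Introduction.***—Synthetic spin-orbit (SO) coupling [1] gives a Bose gas several degenerate single-particle ground states. For Rashba coupling they fill a ring in momentum space, so that weak interactions and potentials decide the form of the condensate [2].

Han, Zhang, and Liu studied a Rashba condensate in a one-dimensional spin-dependent lattice [3]. They found numerically a stripe phase and two lattices of vortex and antivortex chains, triangular and rectangular. They also found two band structures with minima at $k_y\neq0$, called IIA and IIB. A sequel identified the vortex lattices as supersolids, with the rectangular one at the strongest couplings [4]. Neither work gives an analytic boundary between them. For one-dimensional SO coupling, band flattening at special parameters [5] and condensation at the zone edge [6] have been reported. Oscillating tunnel splittings are known for large spins [7] and magnetic double wells [8]. To our knowledge, the structure of the vortex lattice at strong SO coupling has not been determined.

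In this Letter, we show that neither lattice wins. The band structure alternates infinitely often between IIA and IIB, and the weakly interacting ground state follows it. The reason is that the dispersion tangent to the Rashba ring is quartic. A wave function therefore oscillates as it decays under a barrier, and the tunneling amplitude changes sign repeatedly.

***Energy band structure.***—We take the model of Ref. [3] without the trap, with potentials $V_0\sin^2\nu x$ and $V_0\cos^2\nu x$ for the two spins, in units $\hbar=m=\nu=1$. Define

$$b=\frac{V_0}{2\kappa},\qquad \eta=(2\kappa V_0)^{-1/4},\qquad M(x)=-b\cos2x .$$

Up to a constant, the Gross-Pitaevskii energy at unit mean density is the spatial average of $\Psi^\dagger H\Psi+g\mathcal V(\Psi)$, where

$$H=-\tfrac12\nabla^2+\kappa D,\qquad D=-i\sigma_x\partial_x-i\sigma_y\partial_y+M\sigma_z,\qquad \mathcal V=\tfrac12\left(n_\uparrow^2+n_\downarrow^2+2\beta n_\uparrow n_\downarrow\right).\tag{1}$$

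Here $\beta\ge0$ is fixed, and $\beta=1$ is the spin-independent case. Bloch states have momentum $k$ along $y$ and quasimomentum $q$ (mod 2) along $x$. Phase IIA has $q=1$ and phase IIB has $q=0$. The symmetry $\Psi(x,y)\to\Psi^*(-x,y)$ reverses $k$, so we may take $k\geq0$.

The result involves the effective potential

$$U(x)=\begin{cases}(1-\sin2x)(2-b-b\sin2x),& b<1,\\ (b\sin2x-1)^2/b,& b>1.\end{cases}\tag{2}$$

It has one zero $x_j$ per period for $b<1$ and two for $b>1$. Near these wells $U\simeq\gamma^2(x-x_j)^2$, with $\gamma=2\sqrt{1-b}$ and $\gamma=2\sqrt{b-1/b}$, respectively. Put

$$\ell=(\eta^2/\gamma)^{1/3},\qquad \Lambda=\gamma\ell=\eta^2/\ell^2 .$$

Both are of order $\eta^{2/3}$.

We also need $L_\tau=(\partial_s^2+\tau)^2+s^2$, whose Fourier transform is the Montgomery operator $-\partial_p^2+(p^2-\tau)^2$. Its lowest eigenvalue $\mu(\tau)$ is simple. The eigenfunction $h_\tau(s)$ is real, even and Schwartz, and $h_\tau(0)>0$ because its Fourier transform is positive. It is a theorem that $\mu$ has a unique minimum $\tau_0$ and that $\mu''(\tau_0)>0$ [9]. In the normalization of Ref. [9], $\tau_0=2^{1/3}\alpha_0$ with $\alpha_0\approx0.35$.

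To each barrier $(x_j,x_{j+1})$ in one period we assign a phase:

$$\Phi_j=\frac1{\sqrt2\,\eta}\int_{x_j}^{x_{j+1}}\left(U^{1/4}+\frac{\tau_0\Lambda}{2}\,U^{-1/4}\right)dx,\qquad \Sigma=\prod_j\sin\Phi_j .\tag{3}$$

**Theorem 1.** *Let $b>0$ range over a bounded set that stays away from 1, and fix $\epsilon>0$. If $\eta$ is small enough and $|\Sigma|\ge\epsilon$, the lowest band has exactly two minima $(q,\pm\delta)$. Each is a simple Bloch eigenvalue, and*

$$\delta=\kappa-\sqrt b\,\big[\tau_0\Lambda+O(\eta^{4/3})\big],\qquad q=\begin{cases}0,&\Sigma>0,\\1,&\Sigma<0.\end{cases}$$

All estimates below are uniform in $b$, including $b\to0$. The letters $c$ and $C$ denote positive constants.

The proof starts with a criterion that holds for all $\kappa$ and $V_0$. Write $\Psi=e^{iky}(u,iv)^T$, $f=(u-v)/\sqrt2$ and $r=(u+v)/\sqrt2$. On $(f,r)$ we have

$$D=\begin{pmatrix}-k&Q^\dagger\\ Q&k\end{pmatrix},\qquad Q=-\partial_x+M .\tag{4}$$

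At fixed $k$, the equation $H\Psi=E\Psi$ is thus a real system of total order four. Let $\mathcal M(E,k)$ be its $4\times4$ transfer matrix over one period. Let $E(k)$ be the lowest energy at this $k$, and set $A=\operatorname{tr}\mathcal M(E(k),k)$.

**Lemma 1.** *The energy $E(k)$ is attained exactly at*

$$\cos\pi q=\max\{-1,\min\{1,A/4\}\}.\tag{5}$$

*If $|A|>4$, this Bloch eigenvalue is simple.*

*Proof.* Conservation of the Wronskian makes $\mathcal M$ symplectic, so its characteristic polynomial is reciprocal, as for matrix Hill operators [10]. With $z=2\cos\pi q$,

$$e^{-2i\pi q}\det(\mathcal M-e^{i\pi q})=z^2-(\operatorname{tr}\mathcal M)\,z+\text{const}\equiv P(z).$$

For $E<E(k)$, $P$ has no zero in $[-2,2]$. This parameter region is connected, and $P=(z-2\cosh\pi\sqrt{k^2-2E})^2$ at $\kappa=V_0=0$. Hence $P>0$ on $[-2,2]$ throughout it. At $E=E(k)$ the minimum of $P$ on $[-2,2]$ is therefore zero. Locating the minimum of this parabola gives Eq. (5).

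If $|A|>4$, the zero $z=\pm2$ is simple, so $P$ vanishes to exactly second order in $q$. Suppose the eigenvalue were multiple. There would be two analytic eigenvalue branches [11], both stationary at the minimum. Then $\mathcal M-e^{i\pi q}$ would be of second order on two independent vectors, and $P$ would vanish to fourth order, a contradiction. ∎

***Confinement in the wells.***—To use Lemma 1 we need the optimal $k$ accurately. Let $p=-i\partial_x$ and $c_b=\max(M^2+M')$. Equation (2) is $U=(c_b-M^2-M')/b$. Squaring Eq. (4), as in supersymmetric quantum mechanics [12], gives

$$2H+\kappa^2+c_b=(D+\kappa)^2+b\operatorname{diag}[U(x),U(-x)].\tag{6}$$

We parametrize energy and momentum by

$$\lambda=\frac{2E+\kappa^2+c_b}{b},\qquad t=\Lambda\tau=\frac{\kappa-k}{\sqrt b}.$$

An eigenfunction satisfies $2\kappa(D+\kappa)\Psi=(2E+2\kappa^2-k^2-p^2)\Psi$. Normalize it on one period and use $4\kappa^2b=\eta^{-4}$. Equation (6) then yields the exact identity

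$$\lambda=\|(\eta^2p^2-\tilde t)\Psi\|^2+\int\big[U(x)|f|^2+U(-x)|r|^2\big]dx,\tag{7}$$

where $\tilde t=t-b\eta^2t^2+\eta^2(b\lambda-c_b)$.

Choose a smooth periodic partition $\chi_0^2+\sum_{j\geq1}\chi_j^2=1$ that respects the reflection $x\to\pi/2-x$. Here $\chi_j=1$ near $x_j$, and $\chi_j$ is supported within a small fixed distance $\xi$ of it. Let $\mathcal W$ be the span of the well states $f=\chi_jh_\tau((x-x_j)/\ell)$, $r=0$, extended with quasimomentum $q$.

**Lemma 2.** *(a) For bounded $\tau$, every $f\in\mathcal W$ extends to a trial state $(f,r)$ with $\lambda\le\Lambda^2[\mu(\tau)+C\eta^{4/3}]$.*

*(b) For a normalized Bloch eigenfunction with $k\ge0$ and $\lambda=O(\Lambda^2)$, $\tau$ is bounded, $\|\Psi'\|=O(\eta^{-2/3})$, $\|r\|=O(\eta^{4/3})$, and*

$$\lambda/\Lambda^2\ge\mu(\tau)+c\operatorname{dist}(\Psi,\mathcal W)^2-C\eta^{4/3}.\tag{8}$$

*Proof.* (a) Normalize $f$ and take $r=-Qf/(\kappa+k)$, which has norm $O(\eta^{4/3})$. The second component of $(D+\kappa)\Psi$ vanishes, and the first is $\sqrt b\,[(t-\eta^2p^2)f+O(\eta^2)]$. Insert this in Eq. (6) and put $x=x_j+\ell s$. The cubic term of $U$ averages to zero because $h_\tau$ is even. The remaining errors are $O(\eta^{8/3})$.

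(b) Equation (7) gives $\tilde t\ge-C\Lambda$. For an upper bound, fix a large $L$. By Eq. (7), all but $O(L^{-2})$ of the weight lies in Fourier modes with $|\eta^2p^2-\tilde t|\le L\Lambda$. Likewise, all but $O(L^{-2})$ lies within $L\ell$ of the zeros of $U(\pm x)$.

For $\tilde t\ge2L\Lambda$ there are at most $n=2+CL\Lambda/(\eta\sqrt{\tilde t})$ such modes. A normalized sum of $n$ modes has density at most $n/\pi$. Its weight near those zeros is thus at most $CL\ell+CL^2\sqrt{\Lambda/\tilde t}$. This must be close to one or larger, so $\tilde t=O(\Lambda)$. Since $k\ge0$ means $b\eta^2t\le1/2$, it follows that $t=\tilde t+O(\eta^2)$.

Equation (7) now gives $\|\eta\Psi'\|^2\le|\tilde t|+\sqrt\lambda=O(\Lambda)$. Equation (6) gives $\|Qf+(\kappa+k)r\|^2\le b\lambda$, and the bound on $r$ follows.

We next localize in the standard way [13]. With $T=\eta^2p^2-t$, the relation $\sum_{j\ge0}\chi_j\chi_j'=0$ implies

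$$\sum_{j\ge0}\|T\chi_jf\|^2=\|Tf\|^2+O(\eta^{8/3}).$$

On the support of $\chi_0$ we have $U\ge c$. Each other piece has the energy form $\Lambda^2(L_\tau+w)$, where $w=U(x_j+\ell s)/\Lambda^2-s^2$ for $|\ell s|<\xi$ and $w=0$ otherwise. Taylor expansion and parity give

$$|w|\le C\xi s^2,\qquad \|wh_\tau\|=O(\ell),\qquad \langle h_\tau,wh_\tau\rangle=O(\ell^2).$$

On the complement of $h_\tau$ we have $L_\tau-\mu\ge c(1+s^2)$. For small $\xi$ and a normalized $\phi$ with component $\phi^\perp$ in this complement, it follows that

$$\langle\phi,(L_\tau+w-\mu)\phi\rangle\ge\tfrac c2\|\phi^\perp\|^2-C\ell\|\phi^\perp\|-C\ell^2\ge\tfrac c4\|\phi^\perp\|^2-C'\ell^2 .$$

Summing the pieces proves Eq. (8). ∎

Since the minimum of $\mu$ is unique and nondegenerate, every band minimum with $k\geq0$ lies in a window

$$|\tau-\tau_0|\le C\eta^{2/3}.\tag{9}$$

Throughout this window, $E(k)$ satisfies $\lambda/\Lambda^2\to\mu_0\equiv\mu(\tau_0)$.

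***Oscillating tunneling.***—We now evaluate the trace in Eq. (5).

**Lemma 3.** *Uniformly in the window (9), $A=\mathcal N[\Sigma+o(1)]$ with $\mathcal N\to+\infty$ as $\eta\to0$.*

*Proof.* Let $\rho=2\kappa r$ and $\alpha=k^2-2\kappa k-2E=O(1)$. The eigenvalue equations are

$$f''=\alpha f+\rho'+M\rho,\qquad \rho''=(\alpha+4\kappa k)\rho-4\kappa^2(f'-Mf).$$

In terms of $X=(X_0,\dots,X_3)=\big(f,\ \eta\rho,\ \eta^2\rho',\ (\rho+Mf-f')/(b\eta)\big)$ they become

$$\eta X'=\big[\mathcal A+\eta MN+O(\eta^2)\big]X,\qquad
\mathcal A=\begin{pmatrix}0&1&0&0\\0&0&1&0\\0&-2t&0&1\\ \lambda-t^2-U&0&0&0\end{pmatrix}.\tag{10}$$

Here $N=\operatorname{diag}(1,0,0,-1)$. The $O(\eta^2)$ matrix has only two nonzero entries, $-b\eta^2$ at $(0,3)$ and $\alpha\eta^2$ at $(2,1)$.

We split the period into wells, $|x-x_j|\le R\ell$, and barriers. In this proof $o(1)$ refers to $\eta\to0$ followed by $R\to\infty$.

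*(i) Barriers.* The eigenvalues of $\mathcal A$ are $(\zeta_1,\dots,\zeta_4)=(\zeta,\bar\zeta,-\zeta,-\bar\zeta)$, where $\zeta^2=-t+i\sqrt{U-\lambda}$ and $\zeta$ lies in the first quadrant. The matrix $\mathcal A$ is symmetric for the bilinear form $[X,Z]=\sum_iX_iZ_{3-i}$, and it anticommutes with $J=\operatorname{diag}(1,-1,1,-1)$. We use the eigenvectors

$$e_1=\frac{(1,\zeta,\zeta^2,\zeta^3+2t\zeta)^T}{\sqrt{4\zeta(\zeta^2+t)}},\qquad e_2=\bar e_1,\qquad e_3=Je_1,\qquad e_4=Je_2,$$

with the principal square root. They satisfy $[e_i,e_j]=\operatorname{diag}(1,1,-1,-1)$.

Let $d$ be the distance to the nearest well. The eigenvalues and their differences are of order $d^{1/2}$. In the basis $e_i$, Eq. (10) reads

$$Y'=\big[\eta^{-1}\operatorname{diag}(\zeta_i)+B+O(\eta d^{-1/2})\big]Y,\qquad B=O(d^{-1}),\quad B'=O(d^{-2}).$$

The diagonal of $B$ vanishes, because $[e_i,e_i']=[e_i,Ne_i]=0$.

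Substitute $Y=(1+\eta Z)\tilde Y$ with $Z_{ij}=B_{ij}/(\zeta_j-\zeta_i)$ for $i\ne j$ and $Z_{ii}=0$. This removes $B$ and leaves a remainder $O(\eta d^{-5/2})$. Both $\eta Z$ and the integral of the remainder are $O(R^{-3/2})$. By Gronwall's inequality, the transfer matrix across a barrier is

$$e^{\Gamma_j}\big[\operatorname{diag}(e^{i\vartheta_j},e^{-i\vartheta_j},0,0)+o(1)\big],\qquad \Gamma_j+i\vartheta_j=\eta^{-1}\!\int\zeta\,dx,\tag{11}$$

where $\Gamma_j\to\infty$. To find the phase, expand

$$\operatorname{Im}\zeta=\frac{U^{1/4}}{\sqrt2}+\frac{t\,U^{-1/4}}{2\sqrt2}+O(\Lambda^2d^{-3/2}).$$

The last term contributes $O(R^{-1/2})$ to $\vartheta_j$. By Eq. (9), replacing $t$ by $\Lambda\tau_0$ costs $O(\eta^{1/3})$. Restoring the two end intervals of the integral (3) gives

$$\vartheta_j+2\theta(R)=\Phi_j+o(1),\qquad \theta(s)=\tfrac{\sqrt2}{3}s^{3/2}+\tau_0\sqrt{s/2}.\tag{12}$$

*(ii) Wells.* Put $x=x_j+\ell s$ and rescale $X_i$ by $\Lambda^{i/2}$. At fixed $R$, Eq. (10) converges to the model equation $L_{\tau_0}h=\mu_0h$, written for $X=(h,h',h'',h'''+2\tau_0h')$. The basis $e_i$ converges to that of the model, up to a common factor that cancels from the transfer matrix.

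The model conserves $\omega(X,Z)=[X,JZ]$ and has the reflection symmetry $\check X(s)=JX(-s)$. Step (i) applies to it at large $|s|$. Levinson's theorem [14] then gives a solution

$$\varphi(s)=e^{-I(s)}\big[e_3+O(s^{-3/2})\big],\qquad I'=\zeta,\qquad \operatorname{Im}I-\theta\to0,$$

with the error measured in the basis $e_i$. The solutions decaying at $+\infty$ are spanned by $\varphi_1=\varphi$ and $\varphi_2=\bar\varphi$.

Step (i) also shows that the transfer matrix from $-R$ to $R$ is $O(e^{2\operatorname{Re}I(R)})$. The coefficients of $e_1$ and $e_2$ in a vector $X$ are $\omega(X,e_3)$ and $\omega(X,e_4)$. Approximate $e_{1,2}(-R)$ by multiples of $\check\varphi_{1,2}$, and $e_{3,4}(R)$ by multiples of $\varphi_{1,2}$. The upper left block of the transfer matrix is then

$$e^{2\operatorname{Re}I(R)}\big[\Theta G\Theta+o(1)\big],\qquad \Theta=\operatorname{diag}(e^{i\theta(R)},e^{-i\theta(R)}).\tag{13}$$

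Here $G_{ij}=G(\varphi_i,\varphi_j)$, with the symmetric form $G(X,Z)=\omega(\check X,Z)=-[X(0),Z(0)]$.

On real decaying solutions, $G$ is nonnegative and has rank one. Indeed, the ground state $h=h_{\tau_0}$ is even, so $G(h,Z)=\omega(h,Z)$, which vanishes because both solutions decay. Since $h(0)\ne0$, there is a second real decaying solution $z$ with $z(0)=0$. Its odd extension $z_o$ belongs to $H^2(\mathbb R)$ and is orthogonal to $h$. Integration by parts gives

$$G(z,z)=-2z'(0)z''(0)=\langle z_o,(L_{\tau_0}-\mu_0)z_o\rangle>0,$$

where the right side is understood as a quadratic form.

*(iii) The phase of the tail.* It remains to express $h$ through $\varphi$. The Fourier transform of $h$ is even, entire, and subdominant on the positive axis. By Sibuya's theorem [15],

$$\hat h(p)\sim Cp^{-1}e^{-p^3/3+\tau_0p}$$

uniformly in closed subsectors of $|\arg p|<\pi/2$. The same theorem in the other sectors gives $|\hat h|\le C\exp(|\operatorname{Re}p^3|/3+C|p|)$ everywhere.

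Shift the inverse Fourier integral to the horizontal line through $p_*=\sqrt{\tau_0+is}$. On this line the saddles $p_*$ and $-\bar p_*$ dominate, and they give complex conjugate contributions. The global bound makes the part near the imaginary axis negligible. Thus

$$h(s)\propto\operatorname{Re}\Big\{[1+o(1)]\,(\tau_0+is)^{-3/4}e^{\frac23(\tau_0+is)^{3/2}}\Big\},\qquad s\to+\infty,$$

which oscillates as $\cos(\theta-3\pi/8)$. The component $X_0$ of $\varphi$ has phase $-\theta-3\pi/8+o(1)$. Hence $h\propto\operatorname{Re}(e^{3\pi i/4}\varphi)$.

A nonnegative form of rank one is fixed by its kernel up to a positive factor. Therefore

$$G=K\,\mathbf n\mathbf n^T,\qquad \mathbf n=(e^{-i\pi/4},e^{i\pi/4})^T,\qquad K>0 .$$

*(iv) The trace.* Multiply the barrier and well matrices around one period. By Eqs. (11)–(13), each barrier contributes a positive exponential times

$$K\,\mathbf n^T\operatorname{diag}(e^{i\Phi_j},e^{-i\Phi_j})\,\mathbf n=2K\sin\Phi_j .$$

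The total error is $o(1)$ times the product of the exponentials, and this product diverges. ∎

*Proof of Theorem 1.* By Lemmas 1 and 3, for every $k$ in the window (9) the energy $E(k)$ is attained only at the stated $q$, and it is simple. It remains to show that the minimizing $k$ is unique.

For $q=0$ or $1$, the reflection $\Pi:(f,r)(x)\mapsto(f,-r)(\pi/2-x)$ commutes with the Bloch Hamiltonian. By simplicity, the lowest state has the same $\Pi$ parity throughout the window. In this parity sector $\mathcal W$ is one-dimensional.

Two orthonormal states cannot both be close to one line. Lemma 2 therefore shows that, for $\tau$ in a fixed neighborhood of $\tau_0$, the lowest $\lambda/\Lambda^2$ in the sector converges to $\mu(\tau)$ and has a gap above it that is independent of $\eta$.

A change $\Delta\tau$ adds $\Delta\tau\operatorname{diag}(1,-1)$ to $(D+\kappa)/(\sqrt b\Lambda)$. By Eq. (6), this perturbation is relatively form bounded, uniformly in $\eta$. The eigenvalue $\lambda/\Lambda^2$ is thus analytic and bounded in a fixed complex disk around $\tau_0$ [11]. By Vitali's theorem, its second derivative converges locally uniformly to $\mu''$. It is therefore strictly convex in the window and has a single minimum there. ∎

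***Phase diagram.***—Under the hypotheses of Theorem 1, the two single-particle ground states are

$$\psi_+=e^{i\delta y}\begin{pmatrix}u(x)\\ iv(x)\end{pmatrix},\qquad \psi_-=e^{-i\delta y}\begin{pmatrix}u(-x)\\-iv(-x)\end{pmatrix},$$

with $u,v$ real and unit mean density. Let $\Psi_*=(\psi_++\psi_-)/\sqrt2$. We show in the next section that $\Psi_*$ is the triangular lattice for $q=0$ and the rectangular lattice for $q=1$. Consider any periodic box tiled by cells of size $2\pi\times2\pi/\delta$.

**Theorem 2.** *Fix $\kappa$ and $V_0$ as in Theorem 1, with $\eta$ small enough for the given $\beta$. For every $\epsilon'>0$ there is a $g_0>0$, independent of the box, such that the following holds for $0<g<g_0$. In all but a fraction $\epsilon'$ of the cells, every Gross-Pitaevskii ground state is uniformly within $\epsilon'$ of $e^{i\phi}\Psi_*(x,y-y_0)$. The constants $\phi$ and $y_0$ may depend on the cell.*

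*Proof.* An overbar denotes a spatial average. For constant amplitudes $A_\pm$, put $n=|A_+|^2+|A_-|^2$ and $m=|A_+|^2-|A_-|^2$. Averaging over a cell gives

$$\overline{\mathcal V(A_+\psi_++A_-\psi_-)}=\tfrac12(a_1+a_2)n^2+\tfrac12(a_1-a_2)m^2,\tag{14}$$

where $a_1=\overline{\mathcal V(\psi_\pm)}\ge c$ and $|a_2|\le C\,\overline{|\psi_+|^2|\psi_-|^2}$.

The wells of $\psi_+$ have $\sin2x>0$, and those of $\psi_-$ have $\sin2x<0$. By Eq. (7) and Lemma 2, each state has weight $O(\eta^{4/3})$ outside a fixed neighborhood of its wells. Also $\sup|\psi_\pm|^2\le C(1+\|\partial_x\psi_\pm\|)=O(\eta^{-2/3})$. Hence $a_2=O(\eta^{2/3})$, and both coefficients in Eq. (14) are positive.

From now on $\kappa$ and $V_0$ are fixed. Let $E_0$ be the band minimum and $\Psi$ a ground state. Comparison with $\Psi_*$ gives

$$\overline{\Psi^\dagger(H-E_0)\Psi}\le Cg,\qquad \overline{\mathcal V(\Psi)}\le\tfrac12(a_1+a_2).\tag{15}$$

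Fix a small $\varrho$. As $g\to0$, the first inequality puts all the weight in the lowest band within $\varrho$ of $(q,\pm\delta)$. Thus $\Psi=A_+(\mathbf r)\psi_++A_-(\mathbf r)\psi_-$ up to $O(\varrho)+o(1)$ in root mean square, with $\overline{|\nabla A_\pm|^2}\le\varrho^2$. By Poincaré's inequality, we may replace $A_\pm$ by their cell averages at a further cost $O(\varrho)$.

Let $\Psi_0$ be the orthogonal projection of $\Psi$, cell by cell, on the span of $\psi_\pm$. Since $\varrho$ is arbitrary, $\overline{|\Psi-\Psi_0|^2}\to0$ uniformly in the box.

By Eq. (15), the cell values $n$ of $\Psi_0$ satisfy $\overline{n^2}\le C$. Cells with $n>L$ therefore carry weight at most $C/L$, and we set $n=m=0$ there. In the other cells, $\mathcal V(\Psi)\ge\mathcal V(\Psi_0)-C_L|\Psi-\Psi_0|$. Combining Eqs. (14) and (15) with $\bar n\ge1-C/L-o(1)$, we obtain

$$(a_1+a_2)\,\overline{(n-1)^2}+(a_1-a_2)\,\overline{m^2}\le C/L+o(1).$$

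For large $L$ and small $g$, both $|A_\pm|$ are thus close to $1/\sqrt2$ in most cells. Their phases define $\phi$ and $y_0$.

Finally, Eq. (15) bounds the chemical potential and $\overline{|\nabla\Psi|^2}$. Outside a small fraction of cells, the $H^1$ norm on a cell and its neighbors is then bounded. Elliptic regularity for the two-dimensional Gross-Pitaevskii equation bounds the $C^1$ norm on such a cell. There, closeness in mean square implies uniform closeness. ∎

The cascade now follows from Eq. (3). At fixed $V_0$ we have $b=V_0^2\eta^4$ and $U=4\sin^2(x-\pi/4)[1+O(b)]$. The two integrals are beta functions, and

$$\boxed{\ \Phi=\frac{2\pi}{\varpi}(2\kappa V_0)^{1/4}+\varpi\alpha_0\,(2\kappa V_0)^{1/12}+o(1)\ }\tag{16}$$

as $\kappa\to\infty$, where $\varpi=\Gamma(1/4)^2/(2\sqrt{2\pi})\approx2.622$. Outside intervals of vanishing width in $\Phi$ around $\Phi=n\pi$, the weakly interacting ground state is triangular for $\sin\Phi>0$ and rectangular for $\sin\Phi<0$. There are thus infinitely many changes of structure at every $V_0>0$, located at

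$$\kappa_nV_0\sim(n\varpi)^4/32 .$$

The cascade also occurs on every ray $V_0=2b\kappa$ with $b\ne1$. For $b<1$ this is immediate from Eq. (3). For $b>1$ we have $\Phi_j=S_j/\eta+S_j'/\eta^{1/3}$. The reflection $x\to-x$ maps the smaller barrier into the larger one and increases $U$, so $S_1\ne S_2$. As a function of $1/\eta$, the product $\Sigma=\sin\Phi_1\sin\Phi_2$ then has mean zero and mean square $1/4$. Since $|\Sigma|\le1$, both $\Sigma>1/10$ and $\Sigma<-1/10$ occur at arbitrarily large $\kappa$.

***Vortex chains.***—The spin-up component of $\Psi_*$ is

$$\Psi_\uparrow=\big[u(x)e^{i\delta y}+u(-x)e^{-i\delta y}\big]/\sqrt2 .$$

It vanishes on the chain $x=0$, $y=(j+\tfrac12)\pi/\delta$, in the middle of a spin-up domain.

By Lemma 2 and the $\Pi$ parity, $u$ has weight of order one near the well in $(0,\pi/4]$ and vanishing weight near its mirror image. Hence $|u(x_*)|>|u(-x_*)|$ at some $x_*$ near that well. The phase of $\Psi_\uparrow$ then advances at mean rate $+\delta$ along $x=x_*$ and $-\delta$ along $x=-x_*$. The net vortex number per unit length between these lines is $\delta/\pi$. This is the relation of Refs. [3,4], with $\delta$ now given by Theorem 1.

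The $\Pi$ parity gives $v(x)=\pm u(\pi/2-x)$, and the Bloch condition gives $u(x+\pi)=(-1)^qu(x)$. Substitution shows that

$$\Psi_\downarrow(\mathbf r+\mathbf a)=e^{i\phi_0}\Psi_\uparrow^*(\mathbf r),\qquad \mathbf a=\begin{cases}\big(\tfrac\pi2,\tfrac{\pi}{2\delta}\big),&q=0,\\[2pt] \big(\tfrac\pi2,0\big),&q=1,\end{cases}$$

for a constant $\phi_0$. Each spin-up vortex therefore has a spin-down antivortex displaced by $\mathbf a$. For $q=0$, neighboring chains are shifted by half a spacing, which is the triangular lattice of Ref. [3]. For $q=1$ they are aligned, which is the rectangular lattice.

***Experimental proposal.***—The cascade could be sought in the setup of Ref. [4] by time-of-flight imaging at low density. The momentum peaks lie at $k_y=\pm\delta$, with $k_x$ an even multiple of $\nu$ in the triangular phase and an odd multiple in the rectangular phase. For small $b$, Eq. (16) depends only on $\kappa V_0$, so either parameter can be scanned.

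The two structures differ by a tunneling energy, which we expect to fall exponentially along the cascade. The first few transitions should be the most accessible, although for them the asymptotic formula is only a guide.

***Conclusion.***—We have proved that the band structures IIA and IIB alternate infinitely often with increasing SO coupling, and that the weakly interacting condensate alternates with them between rectangular and triangular vortex lattices. The boundaries are given asymptotically by Eqs. (3) and (16).

The threshold $g_0$ depends on $\kappa$ and $V_0$, so our results do not say how many transitions survive at the strong interaction simulated in Refs. [3,4]. They also leave open the order of the transitions inside the narrow intervals where $\Sigma$ is close to zero.

---

[1] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[2] C. Wang, C. Gao, C.-M. Jian, and H. Zhai, Phys. Rev. Lett. **105**, 160403 (2010).

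[3] W. Han, S. Zhang, and W.-M. Liu, arXiv:1211.2097.

[4] W. Han, G. Juzeliūnas, W. Zhang, and W.-M. Liu, Phys. Rev. A **91**, 013607 (2015); arXiv:1407.2972.

[5] Y. Zhang and C. Zhang, Phys. Rev. A **87**, 023611 (2013); Y. V. Kartashov, V. V. Konotop, D. A. Zezyulin, and L. Torner, Phys. Rev. Lett. **117**, 215301 (2016).

[6] H. He, F. Pang, H. Lyu, and Y. Zhang, arXiv:2502.08937.

[7] A. Garg, Europhys. Lett. **22**, 205 (1993).

[8] K. Buck, C. L. Fefferman, J. Gómez-Serrano, A. Hayat, J. Shapiro, and M. I. Weinstein, arXiv:2609.21078.

[9] R. Montgomery, Commun. Math. Phys. **168**, 651 (1995); X.-B. Pan and K.-H. Kwek, Trans. Amer. Math. Soc. **354**, 4201 (2002); B. Helffer, Colloq. Math. **118**, 391 (2010). The theorem and the value of $\alpha_0$, for $-\partial_t^2+(t^2/2-\alpha)^2$, are given in B. Helffer and M. Persson, arXiv:0912.0872, Theorem 1.1 and Table 1.

[10] A. Badanin, J. Brüning, and E. Korotyaev, arXiv:math/0508567.

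[11] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1976), Chap. VII, Secs. 3 and 4.

[12] E. Witten, Nucl. Phys. B **188**, 513 (1981).

[13] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[14] M. S. P. Eastham, *The Asymptotic Solution of Linear Differential Systems* (Clarendon, Oxford, 1989), Theorem 1.3.1.

[15] Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient* (North-Holland, Amsterdam, 1975), Theorem 6.1.
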